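\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\second}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathcal{L}_P}
\newcommand{\tM}{\widetilde{M}}

\title[Classification of weighted three-manifolds]{Classification of three-manifolds\\ of non-negative $1$-weighted Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
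We classify complete three-dimensional weighted manifolds of non-negative $1$-weighted Ricci curvature with bounded weight.
A non-compact one is diffeomorphic to $\R^3$ unless its universal cover splits as a warped product over $\R$.
This completes the partial classifications of Liu and of Fujitani-Sakurai, and answers a question of Wei-Wylie in dimension three.
If the weight is only bounded from below, we show that the fundamental group is finitely generated, and that it is finite unless the universal cover splits.
Examples show that neither bound on the weight can be dropped from the classification.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{weighted manifold} $(M,g,f)$ consists of a connected $n$-dimensional Riemannian manifold $(M,g)$ without boundary and a function $f\in C^\infty(M)$.
It carries the measure $m_f:=\e^{-f}v_g$ and the \textit{$N$-weighted Ricci curvatures}
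\begin{equation*}
\Ric_f^N:=\Ric+\Hess f-\frac{\d f\otimes \d f}{N-n}.
\end{equation*}
Our subject is the condition $\Ric_f^1\geq 0$.
It follows from $\Ric_f^N\geq 0$ whenever $N>n$ or $N\leq 1$, and in particular from the non-negativity of the Bakry-\'Emery tensor $\Ric_f^\infty=\Ric+\Hess f$.
As noticed by Borghini-Fogagnolo \cite{BF}, it is equivalent to the substatic condition
\begin{equation*}
V\Ric_{\mathsf g}-\Hess_{\mathsf g}V+(\Delta_{\mathsf g}V)\mathsf g\geq 0\quad \text{for}\quad V:=\e^{-\frac{f}{n-1}},\quad \mathsf g:=V^2g.
\end{equation*}
We say that $(M,g,f)$ \textit{splits} if it has the form
\begin{equation}\label{eq:split}
M=\R\times\Sigma,\qquad g=dt^2+\e^{\frac{2f_1(t)}{n-1}}h,\qquad f(t,z)=f_1(t)+f_2(z)
\end{equation}
for a Riemannian manifold $(\Sigma,h)$.
This is the model in the splitting theorem of Wylie \cite{W}, and it satisfies $\Ric^1_f(\partial_t,\partial_t)=0$.
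The universal cover $\tM$ is always equipped with the lifts of $g$ and $f$.

\subsection{Three-dimensional background}
Schoen-Yau \cite{SY} showed that a complete non-compact three-manifold with $\Ric>0$ is diffeomorphic to $\R^3$.
After the work of Anderson-Rodr\'iguez \cite{AR} under a curvature bound, Liu \cite{L1} settled the case $\Ric\geq 0$: either $M$ is diffeomorphic to $\R^3$, or $\tM$ splits off a line.
Cucinotta-Magnabosco-Semola \cite{CMS} have recently found a second proof, which extends to non-collapsed $\mathrm{RCD}(0,3)$ manifolds (see also Carron \cite{C} for spectral and integral Ricci bounds).

In the weighted case the picture has been incomplete.
Liu \cite[Theorem 3]{L2} treated $\Ric_f^\infty\geq 0$ with bounded $f$, and Fujitani-Sakurai \cite{FS} extended his result to $\Ric^1_f\geq 0$.
Their structure theorem states that a non-compact $M$ satisfies one of the following:
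\begin{enumerate}
\item[(a)] $\tM$ is a warped product over $\R$;
\item[(b)] $M$ is contractible;
\item[(c)] every point lies on a surface with $\second=(f_\nu/2)g$ and $\Ric^1_f(\nu,\nu)=0$.
\end{enumerate}
Alternative (b) allows manifolds such as the Whitehead manifold, and (c) gives no explicit topological conclusion.
A remark in \cite{FS} outlines how to sharpen both when $\Ric_f^1$ has rank at least two everywhere.

A related question of Wei-Wylie \cite[Question 7.5]{WW} asks whether a complete manifold with $\Ric_f^\infty\geq 0$ and bounded $f$ admits a metric with $\Ric\geq 0$.
Li \cite{Li} has given counterexamples in dimensions $8k+1$ and $8k+2$ for $k\geq 1$.

\subsection{Aims}
We remove (c) and replace (b) by $M\cong\R^3$, with no assumption on the rank.
For a complete three-dimensional weighted manifold with $\Ric_f^1\geq 0$ we prove the following.
\begin{itemize}\setlength{\itemsep}{1mm}
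\item \textit{If $f$ is bounded, then $M$ is diffeomorphic to $\R^3$ or to a spherical space form, or else $\tM$ splits} (Theorem \ref{thm:main}). Consequently $M$ admits a complete metric of non-negative sectional curvature (Corollary \ref{cor:WW}).
\item \textit{If $f$ is only bounded from below, then $\pi_1(M)$ is finite or $\tM$ splits, and $\pi_1(M)$ is always finitely generated} (Theorem \ref{thm:pi1}). The last assertion is the weighted form of the Milnor conjecture \cite{Mi}.
\end{itemize}
As far as we know, these statements are new also for $\Ric_f^\infty\geq0$.
The classification fails if either bound on $f$ is dropped, and the lower bound cannot even be relaxed to $f\geq-\eps\log(1+d_o^2)$ (Examples \ref{ex:lower} and \ref{ex:upper}).
One intermediate case remains open (see Remark \ref{rem:open}).

The proof has three parts.
First, we show by a direct comparison that one area-minimizing boundary of quadratic area growth forces a global splitting, in any dimension.
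This replaces the metric deformations of \cite{L1}, \cite{L2}, \cite{FS}.
The other two parts concern contractible manifolds.
The arguments of \cite{SY}, \cite{L1} use scalar curvature to control limits of least area disks, and we have no such control.
Following \cite{CMS}, we distinguish two cases according to the volume growth.
For small volume growth we adapt their strategy, which goes through the simplicial volume.
For Euclidean volume growth they use Cheeger-Colding theory, which is not at our disposal for a merely bounded weight.
We use instead Morse theory for Busemann functions, an idea that Shen \cite{Sh} developed for $\Ric>0$.
The additional point here is that the volume growth itself supplies the strict convexity which the curvature does not.

The article is arranged as follows.
Section \ref{sec:pre} collects comparison results.
Section \ref{sec:split} contains the splitting criterion and its consequences for fundamental groups.
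Section \ref{sec:contractible} deals with contractible manifolds.
In Section \ref{sec:structure} we derive the classification and give the examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Comparison geometry}
We write $\Delta_f:=\Delta-\langle\nabla f,\nabla\cdot\rangle$, and $d_o$ for the distance from a point $o$.
Let $u$ be a smooth function with $|\nabla u|\equiv 1$ on an open set, and let $\second^\circ$ be the trace-free second fundamental form of its level sets.
Along the gradient lines of $u$, the Riccati equation reads (see \cite{W})
\begin{equation}\label{eq:riccati}
\left(\e^{\frac{2f}{n-1}}\Delta_fu\right)'=-\e^{\frac{2f}{n-1}}\left(\frac{(\Delta_fu)^2}{n-1}+|\second^\circ|^2+\Ric_f^1(\nabla u,\nabla u)\right).
\end{equation}
For $u=d_o$ it yields the following:

\begin{prop}[\cite{W}, \cite{WY}]\label{prop:comparison}
Assume $\Ric_f^1\geq0$.
Along a unit speed geodesic $\gamma$ from $o$, let $J(r)$ be the density of $v_g$ in polar coordinates, and set $s(r):=\int_0^r\e^{-2f(\gamma(\xi))/(n-1)}\,\d\xi$.
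Then, before the cut point,
\begin{equation*}
\Delta_fd_o\leq (n-1)\,\frac{s'}{s},
\end{equation*}
and $\e^{-f}J/s^{n-1}$ is non-increasing, with limit $\e^{f(o)}$ as $r\to0$.
\end{prop}

We record two consequences for $n=3$, extending $J$ by zero after the cut point.
If $M$ is complete and $f$ is bounded from below, then
\begin{equation}\label{eq:cubic}
m_f(B_r(o))\leq Cr^3\quad\text{for all } r>0.
\end{equation}
If $|f|\leq a$, then $\e^{-a}r\leq s(r)\leq\e^ar$.
With $C_0:=\e^{6a}$ we get $J(R)/R^2\leq C_0J(r)/r^2$ for $r\leq R$, and hence
\begin{equation}\label{eq:doubling}
J(R)\leq C_0R^2,\qquad \frac{v_g(B_R(x))}{R^3}\leq C_0\,\frac{v_g(B_r(x))}{r^3}.
\end{equation}
Here completeness is not needed, provided that $B_R(x)$ has compact closure.

A hypersurface is \textit{$f$-minimal} if its mean curvature equals $f_\nu$.
Its weighted area measure is denoted by $m_{f,\Sigma}$.
We need the following comparison of Heintze-Karcher type (cf. \cite[Section 5]{W}):

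\begin{lem}\label{lem:HK}
Let $(M,g,f)$ be complete with $\Ric_f^1\geq0$.
Let $\Omega$ be an open set with smooth non-empty $f$-minimal boundary $\Sigma$, and set $\rho:=d(\cdot,\Sigma)$.
Then $\Delta_f\rho\leq0$ on $\Omega$ in the sense of distributions, and
\begin{equation*}
m_f(\Omega\cap\{\rho<T\}\cap B_r(o))\leq T\,m_{f,\Sigma}(\Sigma\cap B_{r+T}(o)).
\end{equation*}
\end{lem}
\begin{proof}
We have $\Delta_f\rho=0$ on $\Sigma$, so \eqref{eq:riccati} gives $\Delta_f\rho\leq0$ along normal geodesics up to the cut locus.
Since $\rho$ is locally semiconcave on $\Omega$, the singular part of $\Delta_f\rho$ is non-positive as well.
The weighted Jacobian of the normal exponential map has logarithmic derivative $\Delta_f\rho$, and hence it is non-increasing.
Integration gives the volume bound.
\end{proof}

The next lemma is the final step in the proof of the splitting theorem in \cite{W}.

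\begin{lem}[\cite{W}]\label{lem:harmonic}
Let $(M,g,f)$ be complete with $\Ric_f^1\geq0$.
If a smooth function $u$ on $M$ satisfies $|\nabla u|\equiv1$ and $\Delta_fu\equiv0$, then $(M,g,f)$ splits with $t=u$.
\end{lem}
\begin{proof}
The gradient flow identifies $M$ with $\R\times u^{-1}(0)$, and $g=dt^2+g_t$.
By \eqref{eq:riccati} the slices have second fundamental form $(\partial_tf/(n-1))g_t$, and $\Ric_f^1(\partial_t,\partial_t)=0$.
As $\Ric_f^1\geq0$, also $\Ric_f^1(\partial_t,X)=0$ for $X$ tangent to a slice.
On the other hand, the Codazzi equation gives
\begin{equation*}
\Ric_f^1(\partial_t,X)=-\frac{n-2}{n-1}X\partial_tf+X\partial_tf=\frac{X\partial_tf}{n-1}.
\end{equation*}
Thus $\partial_tf$ depends only on $t$, and \eqref{eq:split} follows.
\end{proof}

\begin{thm}[\cite{W}]\label{thm:wylie}
Let $(M,g,f)$ be complete with $\Ric_f^1\geq0$ and $f$ bounded from above.
If $M$ contains a line, then it splits.
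\end{thm}

\subsection{Weighted area-minimizing boundaries}
Let $P_f(E;W)$ denote the perimeter of a set $E$ in an open set $W$, weighted by $\e^{-f}$.
We call $E$ \textit{minimizing} in an open set $U$ if $P_f(E;W)\leq P_f(F;W)$ whenever $E\triangle F\Subset W\Subset U$.
Since $P_f$ is the ordinary perimeter of $\mathsf g=\e^{-2f/(n-1)}g$, the standard local theory applies (see \cite{Gi}).
In particular, a sequence of minimizing sets subconverges in $L^1_{\mathrm{loc}}$ to a minimizing set, and for $n\leq7$ a minimizing set can be represented by an open set with smooth $f$-minimal boundary.
An \textit{$f$-area-minimizing boundary} is the smooth non-empty boundary of an open set that is minimizing in $M$.

\section{Splitting criterion and its application to fundamental groups}\label{sec:split}

\subsection{Splitting criterion}
Under quadratic area growth, the stability inequality gives rigidity along a hypersurface (\cite[Proposition 2]{L2}, \cite[Section 3]{FS}).
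For minimizing boundaries we obtain rigidity of the whole manifold (cf. \cite{AR}, \cite{CM} for unweighted results of this kind).

\begin{thm}\label{thm:criterion}
Let $(M,g,f)$ be an $n$-dimensional complete weighted manifold with $\Ric_f^1\geq0$.
Let $\Sigma=\partial E$ be an $f$-area-minimizing boundary such that
\begin{equation}\label{eq:quadratic}
m_{f,\Sigma}(\Sigma\cap B_r(o))\leq Cr^2\quad\text{for all } r\geq1.
\end{equation}
Then $(M,g,f)$ splits, and $\Sigma$ is a slice.
\end{thm}
\begin{proof}
Set $\Omega:=M\setminus\overline E$ and $\rho:=d(\cdot,\Sigma)$.
By Lemma \ref{lem:HK}, $\mu:=-(\Delta_f\rho)\,m_f$ is a non-negative Radon measure on $\Omega$.
Near $\Sigma$ the function $\rho$ is smooth on $\overline\Omega$, and $\nabla\rho$ is the inner unit normal.
Hence every compactly supported Lipschitz function $\zeta\geq0$ on $\overline\Omega$ satisfies
\begin{equation*}
\int_\Omega\zeta\,\d\mu=\int_\Omega\langle\nabla\rho,\nabla\zeta\rangle\,\d m_f+\int_\Sigma\zeta\,\d m_{f,\Sigma}.
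\end{equation*}
Comparing $E$ with $E\cup\{\zeta>\tau\}$, we find
\begin{equation*}
m_{f,\Sigma}(\Sigma\cap\{\zeta>\tau\})\leq P_f(\{\zeta>\tau\};\Omega)
\end{equation*}
for almost every $\tau>0$.
By the coarea formula, $\int_\Sigma\zeta\,\d m_{f,\Sigma}\leq\int_\Omega|\nabla\zeta|\,\d m_f$.
Since $|\nabla\zeta|\leq(|\nabla\zeta|^2+|\nabla\rho|^2)/2$ almost everywhere, it follows that
\begin{equation}\label{eq:key}
\int_\Omega\zeta\,\d\mu\leq\int_{\{\zeta>0\}}\left(|\nabla\zeta|+\langle\nabla\rho,\nabla\zeta\rangle\right)\d m_f\leq\frac12\int_{\{\zeta>0\}}|\nabla\zeta+\nabla\rho|^2\,\d m_f.
\end{equation}

Fix $T>0$.
For an integer $L\geq1$, let $\phi_L$ be equal to $1$ on $B_{\e^L}(o)$, to $2-L^{-1}\log d_o$ on $B_{\e^{2L}}(o)\setminus B_{\e^L}(o)$, and to $0$ elsewhere.
We take $\zeta:=(T\phi_L-\rho)_+$.
On $\{\zeta>0\}$ we have $\rho<T$ and $\nabla\zeta+\nabla\rho=T\nabla\phi_L$.
Therefore \eqref{eq:key}, Lemma \ref{lem:HK} and \eqref{eq:quadratic} give
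\begin{equation*}
\int_\Omega(T\phi_L-\rho)_+\,\d\mu\leq\frac{T^2}{2}\sum_{\ell=L+1}^{2L}\frac{\e^{2-2\ell}}{L^2}\,TC(\e^\ell+T)^2\leq\frac{C_T}{L}.
\end{equation*}
Letting $L\to\infty$ shows that $\mu$ vanishes on $\{\rho<T\}$.
As $T$ is arbitrary, $\Delta_f\rho=0$ on $\Omega$, and $\rho$ is smooth there by elliptic regularity.
The same argument applies on $E$.
Thus the signed distance from $\Sigma$ is smooth and $f$-harmonic on $M$, and Lemma \ref{lem:harmonic} finishes the proof.
\end{proof}

In dimension three the growth condition is automatic.

\begin{prop}\label{prop:3split}
Let $(M,g,f)$ be a three-dimensional complete weighted manifold with $\Ric_f^1\geq0$ and $f$ bounded from below.
If it contains an $f$-area-minimizing boundary, then it splits.
\end{prop}
\begin{proof}
Let $\Sigma=\partial E$ be such a boundary.
Comparison with $E\cup B_{r'}(o)$ gives $m_{f,\Sigma}(\Sigma\cap B_{r'}(o))\leq P_f(B_{r'}(o);M)$ for almost every $r'$.
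Integrating over $r'\in(r,2r)$, we get $r\,m_{f,\Sigma}(\Sigma\cap B_r(o))\leq m_f(B_{2r}(o))$.
So \eqref{eq:cubic} implies \eqref{eq:quadratic}.
\end{proof}

\subsection{Fundamental groups}
The following existence result goes back to Anderson \cite[Lemma 2.2]{A} (see also \cite[Lemma 2]{L2}).
We include a proof, since $\mathsf g$ may be incomplete in our setting.

\begin{lem}\label{lem:existence}
Let $(M,g,f)$ be a three-dimensional weighted manifold.
If $\pi_1(M)$ has an element $\gamma$ of infinite order, then $\tM$ contains an $f$-area-minimizing boundary.
\end{lem}
\begin{proof}
Set $N:=\tM/\langle\gamma\rangle$, and choose $u_0\in C^\infty(\tM)$ with $u_0\circ\gamma=u_0+1$.
Exhaust $N$ by smooth connected relatively compact open sets $N_k$ containing a loop that generates $\pi_1(N)$.
Let $\widetilde N_k\subset\tM$ be their preimages.
For $v\in BV(N_k)$, the derivative of $u_0+v$ descends to $N_k$.
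By the Poincar\'e inequality and compactness in $BV$, some $u_k=u_0+v_k$ minimizes the weighted total variation over $N_k$ among such functions.

The total variation is convex.
Averaging over deck transformations therefore shows that $u_k$ also solves the corresponding problem on each finite cover $\widetilde N_k/\langle\gamma^m\rangle$.
Every compact subset of $\widetilde N_k$ embeds in one of these covers, so $u_k$ has least gradient in $\widetilde N_k$.
Its superlevel sets are then minimizing in $\widetilde N_k$ (see \cite[Theorem 1]{BDG}).

Fix a ball $B\Subset\widetilde N_1$, let $c_k$ be a median of $u_k$ on $B$, and put $E_k:=\{u_k>c_k+1/2\}$.
Since $u_k\circ\gamma=u_k+1$, both $B\setminus E_k$ and $\gamma B\cap E_k$ have measure at least $m_f(B)/2$.
A subsequence of $E_k$ converges to a set that is minimizing in $\tM$.
This set and its complement both have positive measure, so its boundary is non-empty.
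\end{proof}

We next describe the quotients of a split manifold.

\begin{lem}\label{lem:quotient}
Let $(M,g,f)$ be a three-dimensional complete weighted manifold with $f$ bounded from below.
Suppose that $\tM$ has the form \eqref{eq:split}.
Then either $g$ has constant curvature, or the deck transformations preserve $dt^2+h_0$ for a complete metric $h_0$ of constant curvature on $\Sigma$ conformal to $h$.
\end{lem}
\begin{proof}
Since $\Sigma$ is a surface, $\Ric=\alpha\,dt\otimes dt+\beta g$ on $\tM$ for some functions $\alpha$ and $\beta$.
If $\alpha\equiv0$, then $g$ has constant curvature by Schur's lemma.
Otherwise there is a ball on which $\partial_t$ spans the only one-dimensional eigenspace of $\Ric$.
Let $\gamma$ be a deck transformation, and set $u:=t\circ\gamma$.
The same formula for $\Ric$ holds with $du$, $\alpha\circ\gamma$, $\beta\circ\gamma$, so $du=\pm dt$ on that ball.
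Both $t$ and $u$ are $f$-harmonic, so $u=\pm t+c$ on $\tM$ by unique continuation.

Hence $\gamma(t,z)=(\pm t+c,\gamma_2(z))$.
From $f\circ\gamma=f$ we see that $f_1(\pm t+c)-f_1(t)$ is constant.
This constant is zero, because both terms have the same finite infimum.
Thus $\gamma_2$ is an isometry of $(\Sigma,h)$.

Now uniformize the simply connected surface $\Sigma$.
On the disk, every conformal map preserves the hyperbolic metric.
On $\mathbb C$, an isometry of $h$ has the form $z\mapsto pz+q$ or $z\mapsto p\bar z+q$.
Here $|p|=1$, since otherwise it would have an attracting or repelling fixed point, and so it preserves the flat metric.
On the sphere, the isometries of $h$ form a compact group of conformal maps, which preserves a round metric.
\end{proof}

We can now state the result for one-sided bounds (cf. \cite[Corollary 1]{L1}):

\begin{thm}\label{thm:pi1}
Let $(M,g,f)$ be a three-dimensional complete weighted manifold with $\Ric_f^1\geq0$ and $f$ bounded from below.
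Then either $\pi_1(M)$ is finite or $\tM$ splits.
In both cases $\pi_1(M)$ is finitely generated.
\end{thm}
\begin{proof}
If $\pi_1(M)$ has an element of infinite order, then $\tM$ splits by Lemma \ref{lem:existence} and Proposition \ref{prop:3split}.

Suppose next that $\pi_1(M)$ is a torsion group.
We show that it is finite, and we may assume that $M$ is orientable and $\pi_1(M)\neq1$.
Choose a non-contractible loop, and a compact submanifold in which some power of it is contractible.
A compact orientable three-manifold whose fundamental group has torsion has a closed connected summand with finite non-trivial fundamental group (\cite{E}, \cite[Theorem 9.8]{H}).
Hence $M=M_1\#M_2$ with $\pi_1(M_1)$ finite and non-trivial.
A free product of two non-trivial groups has elements of infinite order, so $\pi_1(M)=\pi_1(M_1)$.

It remains to prove finite generation when $\tM$ splits.
By Lemma \ref{lem:quotient}, $\pi_1(M)$ is a discrete group of isometries of $\R\times\mathbb S^2$, $\R^3$, $\R\times\mathbb H^2$ or $\mathbb H^3$, and hence a discrete subgroup of some $\mathrm{GL}_m(\R)$.
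By \eqref{eq:cubic} on $\tM$ and the orbit counting argument of Milnor \cite{Mi}, its finitely generated subgroups have polynomial growth.
So it contains no non-abelian free group, and it is virtually solvable by the Tits alternative \cite[Theorem 1]{T}.
Taking the Zariski closure, we see that a subgroup of finite index is discrete in a connected solvable Lie group.
Such subgroups are finitely generated (see \cite[Chapter III]{Ra}).
\end{proof}

\section{Contractible three-manifolds}\label{sec:contractible}
Throughout this section, $(M,g,f)$ is a three-dimensional complete non-compact weighted manifold with $\Ric_f^1\geq0$ and $|f|\leq a$.
We fix $o\in M$.
The quantity $\limsup_{R\to\infty}v_g(B_R(x))/R^3$ does not depend on $x$.
By \eqref{eq:doubling}, either there is $\theta>0$ such that
\begin{equation}\label{eq:large}
v_g(B_r(x))\geq\theta r^3\quad\text{for all } x\in M \text{ and } r>0,
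\end{equation}
or else
\begin{equation}\label{eq:small}
\lim_{r\to\infty}r^{-3}v_g(B_r(o))=0.
\end{equation}

\subsection{Euclidean volume growth}
For a ray $\gamma$, let
\begin{equation*}
b_\gamma(x):=\lim_{t\to\infty}\bigl(t-d(x,\gamma(t))\bigr)
\end{equation*}
be its Busemann function.
Let $b$ be the supremum of $b_\gamma$ over all rays from $o$.
These functions are $1$-Lipschitz.
We begin with the following (cf. \cite{Sh}):

\begin{lem}\label{lem:rays}
Assume \eqref{eq:large}.
Then every point is the origin of two rays with linearly independent initial vectors.
Moreover, $b\geq d_o/2$ outside a compact set.
\end{lem}
\begin{proof}
Let $\mathcal R_x$ be the union of the rays from $x$, and let $c(v)$ be the cut time of a unit vector $v$ at $x$.
By \eqref{eq:doubling} and dominated convergence,
\begin{equation*}
\frac{v_g(B_r(x)\setminus\mathcal R_x)}{r^3}\leq\frac{C_0}{3}\int_{\{c(v)<\infty\}}\min\left\{1,\frac{c(v)}{r}\right\}^3\d v\longrightarrow0\quad(r\to\infty).
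\end{equation*}
By \eqref{eq:large}, $\mathcal R_x$ has positive measure, which gives the first claim.
Taking $x=o$, we also see that $B_{r/4}(y)$ meets $\mathcal R_o$ if $r:=d_o(y)$ is large.
At a point $y'$ of the intersection, $b(y')\geq d_o(y')\geq3r/4$.
Hence $b(y)\geq r/2$.
\end{proof}

We use a weighted variant of the $2$-convexity studied by Wu \cite{Wu}.
For a smooth function $\psi$ and a $2$-plane $P\subset T_xM$, set
\begin{equation*}
\LP\psi:=\tr_P\Hess\psi-\langle\nabla f,\nabla\psi\rangle.
\end{equation*}
A \textit{support function} of a continuous function $\varphi$ at $x$ is a smooth function $\psi\leq\varphi$ near $x$ with $\psi(x)=\varphi(x)$.
We call $\varphi$ \textit{$2$-convex at $x$} if for every $\eps>0$ it has a support function at $x$ with $\LP\psi\geq-\eps$ for all $P\subset T_xM$.
We call it \textit{strictly $2$-convex at $x$} if it has one with $\LP\psi>0$ for all $P\subset T_xM$.
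Finite sums, positive multiples and finite maxima of $2$-convex functions are $2$-convex.
Such a sum is strictly $2$-convex wherever one summand is.

\begin{lem}\label{lem:convex}
For every relatively compact open set $U$ there is $k>0$ with the following properties.
For every ray $\gamma$ in $M$, the function $\e^{kb_\gamma}$ is $2$-convex on $U$.
If $\gamma_1,\gamma_2$ are rays from $x\in U$ with linearly independent initial vectors, then $\e^{kb_{\gamma_1}}+\e^{kb_{\gamma_2}}$ is strictly $2$-convex at $x$.
\end{lem}
\begin{proof}
Let $\sigma$ be a ray from $x\in U$ asymptotic to $\gamma$.
If $\gamma$ starts at $x$, we take $\sigma=\gamma$.
For $\ell\geq1$, the function $\beta_\ell:=b_\gamma(x)+\ell-d_{\sigma(\ell)}$ is a support function of $b_\gamma$ at $x$.
At $x$ it satisfies
\begin{equation*}
\nabla\beta_\ell=\sigma'(0),\qquad\Hess\beta_\ell(\sigma'(0),\cdot)=0,\qquad\Delta_f\beta_\ell\geq-\frac{2\e^{2a}}{\ell},
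\end{equation*}
the last by Proposition \ref{prop:comparison}.
Since $\beta_\ell\geq\beta_1$ with equality at $x$, the Hessian comparison gives $\Hess\beta_\ell\geq\Hess\beta_1\geq-Ag$ at $x$.
Here $A>0$ depends only on a lower sectional curvature bound on the $1$-neighborhood of $U$.
Thus $Q:=\Hess\beta_\ell+A(g-\d\beta_\ell\otimes\d\beta_\ell)$ is non-negative at $x$, and $\sigma'(0)$ lies in its kernel.

Let $\nu$ be a unit normal of a plane $P\subset T_xM$, and set $\alpha^2:=1-\langle\nu,\sigma'(0)\rangle^2$.
This is the squared length of the projection of $\sigma'(0)$ to $P$.
We have
\begin{equation*}
\Hess\beta_\ell(\nu,\nu)\leq Q(\nu,\nu)\leq\alpha^2\tr Q\leq\alpha^2\left(\Delta_f\beta_\ell+|\nabla f|+2A\right),
\end{equation*}
and therefore
\begin{equation*}
\LP\beta_\ell=\Delta_f\beta_\ell-\Hess\beta_\ell(\nu,\nu)\geq-\frac{2\e^{2a}}{\ell}-\alpha^2(|\nabla f|+2A).
\end{equation*}
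For $k:=1+2A+\sup_U|\nabla f|$ we obtain, at $x$,
\begin{equation*}
\LP\e^{k\beta_\ell}=k\e^{k\beta_\ell}\left(\LP\beta_\ell+k\alpha^2\right)\geq k\e^{kb_\gamma(x)}\left(\alpha^2-\frac{2\e^{2a}}{\ell}\right).
\end{equation*}
Taking $\ell$ large proves the first claim.
For the second, $\gamma_1'(0)$ and $\gamma_2'(0)$ cannot both be normal to $P$.
So the corresponding sum $\alpha_1^2+\alpha_2^2$ has a positive lower bound independent of $P$, and we again take $\ell$ large.
\end{proof}

The next lemma uses the gluing method of Richberg \cite{Ri}.

\begin{lem}\label{lem:smoothing}
Let $\varphi$ be a $2$-convex function on an open set $U$.
\begin{enumerate}
\item If $\varphi$ is strictly $2$-convex at $x$, then there is a $2$-convex function on $U$ that is strictly $2$-convex on a neighborhood of $x$.
\item If $\varphi$ is strictly $2$-convex at each point of a compact set $X\subset U$, then for every $\eps>0$ there is a smooth function $\Psi$ near $X$ such that $|\Psi-\varphi|\leq2\eps$ and $\LP\Psi>0$ on $X$ for all $P$.
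\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi$ be a support function at $x$ with $\LP\psi>0$ for all $P$.
On $D_x:=B_r(x)$ set $\psi_x:=\psi+\delta(r^2/2-d_x^2)$.
If $r$ and $\delta$ are small, then $\LP\psi_x>0$ and $\psi_x\leq\varphi+\eps$ on $\overline{D_x}$.
Moreover, $\psi_x(x)>\varphi(x)$, and $\psi_x<\varphi$ on $\partial D_x$.
For (1), replace $\varphi$ by $\max\{\varphi,\psi_x\}$ on $D_x$.

For (2), choose finitely many points $x_i$ such that the open sets $\{\psi_{x_i}>\varphi\}\subset D_{x_i}$ cover a neighborhood of $X$.
Take $\eta\in(0,\eps)$ with $\psi_{x_i}<\varphi-2\eta$ on $\partial D_{x_i}$ for all $i$.
We use the regularized maximum with parameter $\eta$ (see \cite[Chapter I, Lemma 5.18]{D}).
It is smooth, convex and non-decreasing in its variables, its partial derivatives sum to one, and it lies between $\max$ and $\max+\eta$.
Variables that are at least $2\eta$ below the maximum can be omitted.
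Let $\Psi(y)$ be the regularized maximum of those $\psi_{x_i}(y)$ for which $y\in\overline{D_{x_i}}$.
Near $\partial D_{x_i}$ the function $\psi_{x_i}$ can be omitted, so $\Psi$ is smooth near $X$.
By the chain rule, $\LP\Psi$ is at least a convex combination of the positive numbers $\LP\psi_{x_i}$.
Finally, $\varphi<\Psi\leq\varphi+2\eps$.
\end{proof}

\begin{prop}\label{prop:large}
If $M$ is simply connected and satisfies \eqref{eq:large}, then it is homeomorphic to $\R^3$.
\end{prop}
\begin{proof}
Let $K$ be a compact connected set.
By Lemma \ref{lem:rays}, the sublevel sets of $b$ are compact.
Choose $\tau_1$ with $K\subset\{b<\tau_1-1\}$.
Since $M$ is simply connected, there is $\tau_2>\tau_1+3$ such that every loop in $\{b\leq\tau_1+2\}$ is contractible in $\{b<\tau_2-1\}$.
Set $X:=\{b\leq\tau_2+3\}$.
Let $U$ be a relatively compact open neighborhood of $X$, and let $k$ be as in Lemma \ref{lem:convex}.

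There are finitely many rays $\gamma_j$ from $o$ such that $\bar b:=\max_jb_{\gamma_j}$ satisfies $|\bar b-b|<1/2$ on $X$.
The function $\e^{k\bar b}$ is $2$-convex on $U$.
By Lemmas \ref{lem:rays}, \ref{lem:convex} and \ref{lem:smoothing}(1), every point of $X$ has a neighborhood on which some $2$-convex function on $U$ is strictly $2$-convex.
Adding finitely many of these, we get a $2$-convex function $\chi$ on $U$ that is strictly $2$-convex on $X$.
Apply Lemma \ref{lem:smoothing}(2) to $\e^{k\bar b}+\delta\chi$ for small $\delta>0$, and perturb the result slightly in $C^2$.
We obtain a positive Morse function $\Psi$ near $X$ such that $F:=k^{-1}\log\Psi$ satisfies
\begin{equation*}
|F-b|<1\quad\text{and}\quad\LP\Psi>0\quad\text{on } X.
\end{equation*}
At a critical point in $X$ we have $\tr_P\Hess\Psi>0$ for every $P$.
Hence all critical points of $F$ in $X$ have index $0$ or $1$.

Choose regular values $c_i\in(\tau_i,\tau_i+1)$ of $F$, and set $N_i:=X\cap\{F\leq c_i\}$ for $i=1,2$.
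These are compact smooth domains in the interior of $X$, and
\begin{equation*}
K\subset\operatorname{int}N_1,\qquad N_1\subset\{b\leq\tau_1+2\},\qquad\{b<\tau_2-1\}\subset N_2.
\end{equation*}
By Morse theory, $N_1$ is built from $0$- and $1$-handles, and $N_2$ arises from $N_1$ by attaching further $0$- and $1$-handles.
So the component $N$ of $N_1$ containing $K$ is a handlebody, and $\pi_1(N)\to\pi_1(N_2)$ is injective.
By the choice of $\tau_2$ this map is also trivial.
Hence $N$ is a ball.
It follows that $M$ is an increasing union of open $3$-cells, and so it is homeomorphic to $\R^3$ by Brown's theorem \cite{Br}.
\end{proof}

\subsection{Small volume growth}
Here we follow the plan of \cite{CMS}, and check that \eqref{eq:doubling} is all it requires.
We rely on three known results.
A subset $U$ of a space $W$ is \textit{amenable in $W$} if the fundamental group of each path component of $U$ has amenable image in $\pi_1(W)$.
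We write $\|M\|$ for the simplicial volume defined by locally finite chains.

\begin{thm}[{\cite[p.~58]{G}, \cite[Corollary 11]{FM}}]\label{thm:vanishing}
Let $\{U_i\}_{i\in\mathbb N}$ be a locally finite cover of an oriented open smooth $n$-manifold $M$ by relatively compact open sets that are amenable in $M$.
Suppose that its multiplicity is at most $n$.
Suppose also that there is a locally finite family of open sets $W_i\supset U_i$ with compact complements such that $U_i$ is amenable in $W_i$ for all large $i$.
Then $\|M\|=0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{BaF}}]\label{thm:BaF}
A contractible open three-manifold that is not homeomorphic to $\R^3$ has infinite simplicial volume.
\end{thm}

\begin{thm}[{\cite[Corollary 11.2]{BGT}}]\label{thm:BGT}
For every $\Lambda\geq1$ there is an integer $\Lambda'\geq1$ with the following property.
Let $G$ be a group generated by a finite symmetric set $S$ containing the identity.
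If a finite set $A\subset G$ satisfies $|A^2|\leq\Lambda|A|$ and $S^{\Lambda'}\subset A$, then $G$ is virtually nilpotent.
\end{thm}

The last theorem yields a local Margulis lemma (cf. \cite[Corollary 11.17]{BGT}, \cite[Appendix A]{CMS}):

\begin{lem}\label{lem:margulis}
There is $\eps_0\in(0,1/30]$, depending only on $a$, such that the image of $\pi_1(B_{\eps_0r}(x))\to\pi_1(B_r(x))$ is virtually nilpotent for all $x\in M$ and $r>0$.
\end{lem}
\begin{proof}
Let $\hat x$ be a lift of $x$ to the universal cover of $B_r(x)$.
Closed balls of radius less than $r$ about $\hat x$ are compact, so \eqref{eq:doubling} applies to them.
For a deck transformation $\gamma$ write $|\gamma|:=d(\hat x,\gamma\hat x)$.
Set $\Lambda:=125C_0$ and $r_0:=r/10$.
Let $G$ be generated by the finite set $S:=\{\gamma:|\gamma|\leq r_0/\Lambda'\}$, and put $A:=\{\gamma\in G:|\gamma|\leq r_0\}$.
Then $S^{\Lambda'}\subset A$.

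Choose a maximal family $\gamma_1,\dots,\gamma_m\in A^2$ such that the points $\gamma_j\hat x$ have mutual distances greater than $r_0$.
The balls $B_{r_0/2}(\gamma_j\hat x)$ are disjoint, have equal volume, and lie in $B_{5r_0/2}(\hat x)$.
Hence $m\leq\Lambda$.
By maximality, $A^2\subset\bigcup_j\gamma_jA$, so $G$ is virtually nilpotent by Theorem \ref{thm:BGT}.
Finally, $\pi_1(B_{\eps_0r}(x),x)$ is generated by loops of length less than $3\eps_0r$.
For $\eps_0:=1/(30\Lambda')$ its image therefore lies in $G$.
\end{proof}

The required cover comes from the nerve argument of Gromov \cite{G}, carried out at a variable scale.

\begin{lem}\label{lem:cover}
Assume \eqref{eq:small}, and let $\eps\in(0,1/100)$.
Then there are $R>0$, points $x_i$ with $d_o(x_i)\to\infty$, and a locally finite open cover $\{U_i\}_{i\in\mathbb N}$ of $M$ of multiplicity at most three such that
\begin{equation*}
U_i\subset B_i:=B_{2\lambda_i}(x_i),\qquad\lambda_i:=\eps(R+d_o(x_i)).
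\end{equation*}
\end{lem}
\begin{proof}
Below, $C$ denotes constants depending only on $a$.
For $R$ to be fixed later, choose a maximal family $\{x_i\}$ such that the balls $B_{\lambda_i/4}(x_i)$ are disjoint.
Since $\eps(R+d_o)$ is $\eps$-Lipschitz, the balls $B_{\lambda_i}(x_i)$ cover $M$, and $1/2\leq\lambda_i/\lambda_j\leq2$ whenever $B_i$ meets $B_j$.
The family $\{B_i\}$ is locally finite, and by \eqref{eq:doubling} each $B_i$ meets at most $C$ others.
Thus its nerve $\mathcal N$, realized with standard simplices, has dimension at most $C$, and each simplex meets at most $C$ others.

Set $\psi_i:=\min\{1,(2-d_{x_i}/\lambda_i)_+\}$ and $\phi_i:=\psi_i/\sum_j\psi_j$.
The map $\Phi:=(\phi_i):M\to\mathcal N$ is proper, and $|\d\Phi|\leq C/\lambda_i$ on $B_i$.
Since $B_i\subset B_{2\lambda_i/\eps}(o)$ and $\lambda_i/\eps\geq R$, we have $v_g(B_i)\leq8\delta\eps^{-3}\lambda_i^3$, where $\delta:=\sup_{r\geq R}r^{-3}v_g(B_r(o))$.
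Hence every closed simplex $\Delta$ satisfies
\begin{equation*}
\mathcal H^3(\Phi(M)\cap\Delta)\leq C\delta\eps^{-3}.
\end{equation*}

We now apply the projection argument of Federer-Fleming \cite{FF}.
Let $Z$ be a compact set of finite $\mathcal H^3$-measure in a simplex $\Delta$ of dimension at least four.
For $p\notin Z$ in a fixed small ball about the barycenter, the radial projection $\pi_p$ from $p$ to $\partial\Delta$ has local Lipschitz constant at most $C/|z-p|$ at $z$.
As $|z-p|^{-3}$ is integrable in $p$, some such $p$ satisfies $\mathcal H^3(\pi_p(Z))\leq C\mathcal H^3(Z)$.
Composing $\Phi$ with these projections, one dimension at a time, we obtain a map into the $3$-skeleton whose image still has measure at most $C\delta\eps^{-3}$ in each simplex.
By \eqref{eq:small} we can fix $R$ so large that this image misses an interior point of every $3$-simplex.
One more projection gives a continuous map $\Phi'=(\phi_i')$ into the $2$-skeleton.

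By construction, $\Phi'(x)$ lies in the smallest closed simplex containing $\Phi(x)$.
So the open sets $U_i:=\{\phi_i'>0\}$ are contained in $B_i$, and they cover $M$ with multiplicity at most three.
\end{proof}

\begin{prop}\label{prop:small}
If $M$ is contractible and satisfies \eqref{eq:small}, then it is homeomorphic to $\R^3$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cover} with $\eps:=\eps_0/8$, and set $r_i:=d_o(x_i)/2$.
If $d_o(x_i)\geq R$, then $2\lambda_i\leq\eps_0r_i$, so that
\begin{equation*}
U_i\subset B_{\eps_0r_i}(x_i)\subset B_{r_i}(x_i)\subset W_i:=M\setminus\overline{B_{r_i}(o)}.
\end{equation*}
By Lemma \ref{lem:margulis}, $U_i$ is amenable in $W_i$.
For the finitely many remaining indices put $W_i:=M$.
The family $\{W_i\}$ is locally finite because $r_i\to\infty$.
Each $U_i$ is amenable in $M$ because $M$ is simply connected.
Theorem \ref{thm:vanishing} gives $\|M\|=0$, and Theorem \ref{thm:BaF} concludes the proof.
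\end{proof}

\section{Structure of weighted three-manifolds}\label{sec:structure}

\subsection{Classification}
The preceding sections combine to give our main theorem (cf. \cite{L1}, \cite[Theorem 3]{L2}, \cite[Subsection 3.2]{FS}):

\begin{thm}\label{thm:main}
Let $(M,g,f)$ be a three-dimensional complete weighted manifold with $\Ric_f^1\geq0$ and $f$ bounded.
Then at least one of the following holds:
\begin{enumerate}
\item $M$ is diffeomorphic to a spherical space form;
\item $M$ is diffeomorphic to $\R^3$;
\item the universal cover splits as in \eqref{eq:split}.
\end{enumerate}
In particular, if $M$ is non-compact and $\Ric_f^1$ is positive definite at one point, then $M$ is diffeomorphic to $\R^3$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:pi1} we may assume that $\pi_1(M)$ is finite.
If $M$ is compact, then (1) holds by the work of Perelman \cite{P}.
Let $M$ be non-compact.
If $\pi_2(M)\neq0$, then $H^1_c(\tM)\cong H_2(\tM)\neq0$, so $\tM$ has at least two ends (cf. \cite[Lemma 2]{SY}).
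It then contains a line, and (3) follows from Theorem \ref{thm:wylie}.

If $\pi_2(M)=0$, then $\tM$ is contractible by the theorems of Hurewicz and Whitehead.
The fundamental group of an aspherical manifold is torsion free, so $\pi_1(M)$ is trivial and $M$ is contractible.
By Propositions \ref{prop:large} and \ref{prop:small}, $M$ is homeomorphic to $\R^3$.
Homeomorphic three-manifolds are diffeomorphic (\cite{Mo}, \cite{Mu}), which gives (2).
The last assertion holds because $\Ric_f^1(\partial_t,\partial_t)\equiv0$ in case (3).
\end{proof}

This answers the question of Wei-Wylie affirmatively in dimension three.

\begin{cor}\label{cor:WW}
A three-manifold carries a complete metric $g$ and a bounded smooth function $f$ with $\Ric_f^1\geq0$ if and only if it carries a complete metric of non-negative sectional curvature.
\end{cor}
\begin{proof}
One direction is trivial.
For the other, only case (3) of Theorem \ref{thm:main} needs attention, and we use Lemma \ref{lem:quotient}.
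By \eqref{eq:doubling}, $\tM$ has at most cubic volume growth.
Since it is non-compact, $g$ is flat if it has constant curvature.
Otherwise, $g$ is bi-Lipschitz to $dt^2+h$ on $\tM$ because $f_1$ is bounded, so $(\Sigma,h)$ has at most quadratic area growth.
It is then compact or parabolic by \cite{CY}, and hence not conformal to the disk.
Thus $dt^2+h_0$ has non-negative sectional curvature, and it descends to $M$.
\end{proof}

\subsection{Examples}
The first example is a weighted construction in the spirit of Nabonnand \cite{N}.
It shows that the lower bound on $f$ is needed in Theorems \ref{thm:pi1} and \ref{thm:main}.

\begin{ex}\label{ex:lower}
Let $\eps\in(0,1)$.
On $\R^2\times\mathbb S^1$ use coordinates $(r,\vartheta,\omega)$, and set
\begin{equation*}
q:=1+r^2,\qquad g:=dr^2+q^{-\eps}(r^2d\vartheta^2+d\omega^2),\qquad f:=-\eps\log q.
\end{equation*}
The metric is smooth and complete, and $-\eps\log(1+d_o^2)\leq f\leq0$ for $o$ on the axis.
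Write $A:=rq^{-\eps/2}$ and $B:=q^{-\eps/2}$, so that $\e^{-f}AB=r$.
The tensor $\Ric_f^\infty$ is diagonal in these coordinates, with eigenvalues
\begin{gather*}
-\frac{A''}{A}-\frac{B''}{B}+f''=\frac{2\eps(1+(1-\eps)r^2)}{q^2},\\
-\frac{(\e^{-f}BA')'}{r}=\frac{2\eps}{q^2},\qquad-\frac{(\e^{-f}AB')'}{r}=\frac{2\eps}{q^2}.
\end{gather*}
Hence $\Ric_f^1\geq\Ric_f^\infty>0$.
The universal cover does not split, although the fundamental group is $\mathbb Z$.
\end{ex}

The second example comes from the Majumdar-Papapetrou space-times.
It shows that the upper bound is needed in Theorem \ref{thm:main} (see also the remark at the end of \cite{L2}).

\begin{ex}\label{ex:upper}
Let $M:=\R^3\setminus\{p_1,\dots,p_m\}$ with $m\geq2$, and let $g_0$ be the Euclidean metric.
Set
\begin{equation*}
w:=1+\sum_{i=1}^m|x-p_i|^{-1},\qquad g:=w^4g_0,\qquad f:=2\log w\geq0.
\end{equation*}
Then $g$ is complete.
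Since $w$ is harmonic for $g_0$, the conformal change formulas give
\begin{equation*}
\Ric_f^1=\frac12\left(|\d f|_{g_0}^2\,g_0-\d f\otimes\d f\right)\geq0.
\end{equation*}
The manifold is simply connected and has at least three ends, so none of the alternatives of Theorem \ref{thm:main} holds.
\end{ex}

\begin{rem}\label{rem:open}
It is observed in \cite{FS} that the upper bound on $f$ in their theorem may be replaced by $f$-completeness.
Suppose that $f$ is bounded from below and that $\int_0^\infty\e^{-f(\gamma(t))}\,\d t=\infty$ along every unit speed geodesic $\gamma$.
This condition passes to $\tM$, and Theorem \ref{thm:wylie} remains valid under it (see \cite{W}, \cite{WY}).
The proof of Theorem \ref{thm:main} then shows that a non-compact $M$ is contractible unless $\tM$ splits.
So alternative (c) of the Introduction disappears in this generality too.
We have not been able to show that such a contractible $M$ is $\R^3$, because Section \ref{sec:contractible} depends on \eqref{eq:doubling}.
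\end{rem}

\end{document}
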